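\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-nn}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mff}{\mathfrak{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\leb}{\mathrm{Leb}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\midp}{\mathrm{mid}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

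\begin{document}
\title{Cross sections of Borel flows\\ with a prescribed distribution of distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a probability measure $\nu$ with finite mean on the positive reals, we determine which free Borel flows have a cross section whose gaps lie in a given conull subset of the support of $\nu$ and are distributed according to $\nu$ along every orbit. For each $\nu$ of bounded support we also find the optimal rate of equidistribution.
\end{abstract}

\maketitle

\section{Introduction}

This paper builds on the work of K.~Slutsky \cite{S2}, who determined, for each set $S\subseteq\R^{>0}$ bounded away from zero, the free Borel flows that have a cross section with all gaps in $S$. We prescribe in addition how often the elements of $S$ occur, and we find how evenly they can be made to occur.

Let $\mff$ be a free Borel action of $\R$ on a standard Borel space $X$, written $x+r$. By a cross section we mean a Borel set $\cC\subseteq X$ whose intersection with each orbit is locally finite and unbounded in both directions. The successor of $x\in\cC$ is $\phi_\cC(x)=x+\gap_\cC(x)$, and $\cC$ is \emph{$S$-regular} if $\gap_\cC$ takes values in $S$. For $S$ bounded away from zero this agrees with \cite{S2}, but we do not impose that restriction.

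The criterion of \cite{S2} has three cases. If $S$ generates the group $\lambda\Z$, an $S$-regular cross section exists exactly when a $\{\lambda\}$-regular one does. If a bounded part of $S$ generates a dense subgroup, one always exists. Otherwise the flow has to decompose into pieces on which a bounded part of $S$ suffices and a piece that is \emph{sparse}, meaning that it has a cross section with unbounded gaps on every half-orbit. These results say nothing about frequencies.

Frequencies have been prescribed when $S$ consists of two rationally independent numbers. For measure preserving flows this is U.~Krengel's \cite{Kr} refinement of a theorem of D.~Rudolph \cite{Ru}. For Borel flows it is due to Slutsky \cite{S1}, who obtains uniform convergence with no rate. For measure preserving transformations, S.~Alpern \cite{Al} prescribed the distribution of the integer return times to a set.

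Let $\nu$ be an arbitrary Borel probability measure on $\R^{>0}$, with distribution function $F(t)=\nu(0,t]$ and mean $m<\infty$. A cross section \emph{has law $\nu$} if along every half-orbit the proportion of gaps not exceeding $t$ tends to $F(t)$ for all $t$, and the average gap tends to $m$. The speed of convergence is measured by the \emph{discrepancy}
\[
\disc_\cC(n)=\sup_{x\in\cC,\ k\le n,\ t\in\R}\Bigl|\#\bigl\{0\le i<k:\gap_\cC(\phi_\cC^i x)\le t\bigr\}-kF(t)\Bigr|.
\]

The answer involves two notions. An interval $(i2^{-d},(i+1)2^{-d})\subseteq(0,1)$ is \emph{dyadic of depth $d$}, and it is \emph{active} if it contains a value of $F$. The \emph{height} of a finite family of dyadic intervals is the largest $h$ for which the family has members $v_\sigma$, indexed by binary words of length at most $h$, with $v_{\sigma0}$ inside the left half and $v_{\sigma1}$ inside the right half of $v_\sigma$. This is the Horton--Strahler number of a tree; the empty family has height $-1$. We set
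\[
\rk_\nu(n)=1+\max\bigl\{0,\ \text{height of the family of active intervals of length at least }1/n\bigr\}.
\]
One always has $\rk_\nu(n)\le1+\lfloor\log_2n\rfloor$, with equality for atomless $\nu$. If $\nu$ gives the points $1+1/i$ masses proportional to $2^{-i}$, $e^{-\sqrt i}$, or $i^{-2}$, then $\rk_\nu(n)$ is of order $1$, $\log\log n$, or $\log n$ respectively.

A function on a cross section \emph{has density $c$} if for every $x\in X$ its sums over $[x,x+r)$ and over $[x-r,x)$ are $cr+o(r)$. The density of a set is that of its indicator. We call a flow \emph{$\nu$-sparse} if some cross section has disjoint Borel subsets $\cA_j$ with densities $a_j$ such that
\[
\nu(2^j,2^{j+1}]=O(a_j)\ \text{ as }j\to\infty,\qquad\text{and}\qquad\sum_{j\ge0}2^j1_{\cA_j}\ \text{ has density }\ \sum_{j\ge0}2^ja_j<\infty.
\]
This condition depends only on the order of magnitude of the numbers $\nu(2^j,2^{j+1}]$.

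\begin{theorem-nn}[see Theorem \ref{thm:main}]
Let $\mff$ be a free Borel flow, let $\nu$ have finite mean, and let $S\subseteq\supp\nu$ be a Borel set with $\nu(S)=1$. If $S$ generates $\lambda\Z$, assume that $\mff$ has a $\{\lambda\}$-regular cross section.
\begin{enumerate}[(I)]
\item If $S$ is bounded, then for every unbounded non-decreasing $\omega:\N\to[1,\infty)$ there is an $S$-regular cross section $\cC$ with $\disc_\cC(n)=O(\rk_\nu(n)+\omega(n))$.
\item Every cross section satisfies $\disc_\cC(n)\ge c_0\,\rk_\nu(n)-1$, where $c_0>0$ is an absolute constant.
\item If $S$ is unbounded, an $S$-regular cross section with law $\nu$ exists if and only if $\mff$ is $\nu$-sparse. Moreover, $\mff$ is $\nu$-sparse on an invariant Borel set that is conull for all invariant probability measures.
\end{enumerate}
\end{theorem-nn}

The assumption in the lattice case is necessary for any $S$-regular cross section to exist. Thus every bounded non-lattice law is realized on all orbits of every free Borel flow, with frequencies converging uniformly at the rate $O(\log n/n)$. When $\rk_\nu$ is unbounded it is the exact order of the least possible discrepancy. When it is bounded, $\omega$ cannot be omitted in general (Remark~\ref{rem:bounded}).

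The first two cases of Slutsky's criterion follow from (I): put $\nu$ on a bounded countable subset of $S$ that generates the same closed subgroup. Item (III) is the counterpart of the remaining case, and the example that ends the paper shows that sparseness is not enough there. We do not treat laws of infinite mean, which cannot occur in a flow with an invariant probability measure, and we claim no rate for unbounded $S$.

Section~\ref{sec:labels} attaches to the points of an orbit tiles with the right statistics, and Section~\ref{sec:rearr} rearranges the tiles so that they fit exactly. Passing to a limit of summable shifts is Rudolph's idea. Keeping freedom in reserve at all scales, and treating orbits differently according to where a construction succeeds, are ideas from \cite{S1}. The lower bound adapts the oscillation argument of W.~M.~Schmidt \cite{Sch6,Sch7}, and for atomless $\nu$ it is his theorem. Rounding along nested blocks, as in Lemma~\ref{lem:round} but with logarithmic error, is used for measure preserving flows by M.~Bj\"orklund \cite{Bj}.

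\subsection{Notations}
In Sections \ref{sec:labels} and \ref{sec:rearr} we fix an aperiodic Borel automorphism of a standard Borel space $Y$. A \emph{window} is a finite set $W$ of consecutive points of an orbit, and $|W|$ is its length. For a function $f$ and a finite set $A$ we write $f(A)=\sum_{y\in A}f(y)$. The discrepancy $\disc_u$ of a function $u:Y\to\R$ is defined as above, with $u$ in place of the gap function.

A set is \emph{syndetic} if it meets all windows of some fixed length, and \emph{$j$-separated} if it meets each window of length $j$ at most once. A syndetic Borel set has a maximal $j$-separated subset that is Borel \cite{KST}, and this subset is again syndetic. Whenever we choose among finitely many configurations on an orbit, we take the lexicographically least one, so such choices are Borel.

A \emph{gauge} is an unbounded non-decreasing function $D:\N\to[1,\infty)$ with $D(2n)\le D(n)+O(1)$. It satisfies $D(n)=O(\log 2n)$, $D(3n)=O(D(n))$, and $D(N)/N=O(D(n)/n)$ for $n\le N$. Implied constants never depend on the window or on the stage of a construction. Supports are taken in $\R^{>0}$.

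\section{Labelings of least discrepancy}\label{sec:labels}

\begin{lemma}\label{lem:blocks}
Let $1=L_0<L_1<\cdots$ be powers of $3$. There are successively coarser Borel partitions of $Y$ into windows, called $k$-blocks, such that $0$-blocks are singletons, $k$-blocks have length between $L_k$ and $3L_k$, and every window lies in a block.
\end{lemma}

\begin{proof}
Let $C_0=Y$ and let $C_{k+1}$ be a maximal $L_{k+1}$-separated Borel subset of $C_k$. By induction its gaps are at most $2L_{k+1}+3L_k\le3L_{k+1}$. On orbits that miss $\bigcap_kC_k$, start a $k$-block at each point of $C_k$. Every other orbit contains exactly one point of $\bigcap_kC_k$, which identifies it with $\Z$. There we use the intervals of length $L_k$ centered at the multiples of $L_k$.
\end{proof}

A \emph{$k$-run} is a window that is a union of $k$-blocks and lies in one $(k+1)$-block. Consider the maximal blocks contained in a window $W$. Those of level $k$ lie in the $(k+1)$-blocks of the two endpoints of $W$. Therefore
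\begin{equation}\label{eq:runs}
W\text{ is a disjoint union of runs, with at most two $k$-runs for each $k$ such that }L_k\le|W|.
\end{equation}

\begin{lemma}\label{lem:round}
Let $p:Y\to[0,1]$ be Borel and let $\omega:\N\to[0,\infty)$ be non-decreasing and unbounded. There is a Borel set $B\subseteq Y$ with $\bigl||B\cap W|-p(W)\bigr|\le4+\omega(|W|)$ for all windows $W$.
\end{lemma}

\begin{proof}
Take blocks with $\omega(L_k)\ge4k$. For each block $I$ we define sets $B(I)\subseteq B'(I)\subseteq I$ of sizes $\lfloor p(I)\rfloor$ and $\lceil p(I)\rceil$. For singletons there is no choice. Let $I$ consist of the blocks $J_1,\dots,J_s$ of the previous level, and put $p_i=p(J_1\cup\dots\cup J_i)$. The number $\lfloor p_i\rfloor-\lfloor p_{i-1}\rfloor$ is the size of $B(J_i)$ or of $B'(J_i)$, and we let $B(I)\cap J_i$ be that set. If $p(I)\notin\Z$, then $|B(I)\cap J_i|<p(J_i)$ for some $i$, and $B'(I)$ is obtained by using $B'(J_i)$ for the first such $i$.

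The set $B=\bigcup_IB(I)$ meets each block $I$ in $B(I)$ or in $B'(I)$. So $|B\cap R|-p(R)\in(-1,1]$ for $R=J_1\cup\dots\cup J_i$, and the error on any run is less than $2$ in absolute value. It remains to apply \eqref{eq:runs}.
\end{proof}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ such that $\disc_u(n)\ge c_0\,\rk_\nu(n)-1$ for all $u:Y\to\R$.
\end{theorem}

\begin{proof}
We may assume that $n$ is a power of $2$. Put $M=\disc_u(n)$, and suppose that the active intervals of length at least $1/n$ contain a family $(v_\sigma)$ of height $3j$. We need to show that $j=O(M+1)$.

A \emph{$0$-cluster} is a single value of $F$. An \emph{$i$-cluster} is the union of two $(i-1)$-clusters $A$, $A'$, its halves, such that $\min A'-\max A$ is at least $3(\diam A+\diam A')$ and at least $4/n$. Its diameter is at least four times that of either half, hence at least $4^i/n$. The distance between $v_{\sigma000}$ and $v_{\sigma111}$ is at least three times the sum of their lengths. By induction there is a $j$-cluster $A$.

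Let $s_1,\dots,s_n$ be the values of $u$ on a window. For $\theta\in A$ fix $t_\theta$ with $F(t_\theta)=\theta$ and set
\[
g_\theta(x)=\#\{k\le x:s_k\le t_\theta\}-\theta x,\qquad x\in[0,n),
\]
so that $|g_\theta|\le M+1$. Write $\osc=\sup-\inf$ and $\midp=(\sup+\inf)/2$. For intervals $J,J'\subseteq I$ one has
\begin{equation}\label{eq:osc}
\osc(g,I)\ge\tfrac12\bigl(\osc(g,J)+\osc(g,J')\bigr)+\bigl|\midp(g,J)-\midp(g,J')\bigr|.
\end{equation}

Choose $\theta\in A$ and $x\in[0,n)$ uniformly and independently. For $1\le i\le j$ let $A_i$ be the $i$-cluster in the construction of $A$ that contains $\theta$, and let $\delta_i$ be its diameter. Let $I_i\ni x$ be the interval of the form $[l2^e,(l+1)2^e)$, $l,e\in\Z$, whose length $\tau_i$ lies in $(1/(8\delta_i),1/(4\delta_i)]$. Then $I_{i+1}\subseteq I_i$ and $\tau_{i+1}\le\tau_i/4$.

Fix $1\le i<j$ with $4^i\ge2M$, and condition on $A_i$. At most $n\delta_i+2M\le2n\delta_i$ indices $k$ satisfy $t_{\min A_i}<s_k\le t_{\max A_i}$, and there are at least $4n\delta_i$ possibilities for $I_i$. So with probability at least $1/2$ the interval $I_i$ contains no such index. In that event, for $\theta$ in the left and $\theta'$ in the right half of $A_i$, the function $g_{\theta'}-g_\theta$ is linear on $I_i$ with slope at most $-3\delta_i/4$.

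Pair each possible position $J$ of $I_{i+1}$ in the first half of $I_i$ with $J'=J+\tau_i/2$. These intervals are at least $\tau_i/4$ apart. In the event above, the values of $g_{\theta'}-g_\theta$ on $J$ thus exceed its values on $J'$ by at least $3/128$. Hence the last terms of \eqref{eq:osc} for $g_\theta$ and for $g_{\theta'}$ add up to at least $3/128$. Averaging \eqref{eq:osc} gives
\[
\mathbb E\,\osc(g_\theta,I_i)\ge\mathbb E\,\osc(g_\theta,I_{i+1})+3/512.
\]
All oscillations lie in $[0,2M+2]$, so $j=O(M+1)$.
\end{proof}

\begin{theorem}\label{thm:label}
Let $S$ be a Borel set with $\nu(S)=1$ and let $D\ge\rk_\nu$ be a gauge. There is a Borel function $u:Y\to S$ with $\disc_u=O(D)$.
\end{theorem}

\begin{proof}
Let $q:(0,1)\to\R^{>0}$ be the quantile function, so that $q(\beta)\le t\iff\beta\le F(t)$. It sends Lebesgue measure to $\nu$ and is constant on each inactive dyadic interval. We remove the dyadic rationals from all the sets split below.

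We shall split $(0,1)$ into two Borel sets, split these again, and so on. The resulting sets are called \emph{nodes}, and the splittings are numbered $i=1,2,\dots$ in any way. The space $Y=Y_{(0,1)}$ is split in parallel. If the $i$th splitting is $w=w'\sqcup w''$, Lemma~\ref{lem:round} for the automorphism induced on $Y_w$ gives a partition $Y_w=Y_{w'}\sqcup Y_{w''}$ with
\begin{equation}\label{eq:split}
\bigl||Y_{w'}\cap W|-\leb(w'\mid w)\,|Y_w\cap W|\bigr|\le6+2^{-i}D(|W|).
\end{equation}
Here $\leb(\,\cdot\mid w)$ is conditional Lebesgue measure. A null part receives no points and is discarded, and such splittings are ignored in what follows. By \eqref{eq:split} all the sets $Y_w$ are syndetic.

If $E$ is a finite disjoint union of nodes, let $Y_E$ be the union of the corresponding $Y_w$, and let $\cost(E)$ be the sum of $|\leb(E\mid w')-\leb(E\mid w'')|$ over all splittings. Then
\begin{equation}\label{eq:cost}
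\bigl||Y_E\cap W|-\leb(E)|W|\bigr|\le6\,\cost(E)+D(|W|).
\end{equation}
Indeed, replace $|Y_w\cap W|\leb(E\mid w)$ by the sum of the same expressions for $w'$ and $w''$. The size of the change is the left side of \eqref{eq:split} times the corresponding term of the cost, and that term is at most $1$. Finitely many replacements lead from $\leb(E)|W|$ to $|Y_E\cap W|$.

Given $n$ and $t$, we write $\ell=\lceil\log_2n\rceil$ and let $\theta^-\le F(t)\le\theta^+$ be the nearest multiples of $2^{-\ell}$. Put $\kappa(d)=\lceil D(2^d)\rceil$, and call $d$ \emph{slow} if $\kappa(d+20\kappa(d))\le2\kappa(d)$.

\smallskip
\emph{Case 1: finitely many $d$ are slow.}
Start from a large $d_0$ and let $d_{i+1}=d_i+20\kappa(d_i)$. Then $\kappa(d_i)$ at least doubles at each step, so $d_{i+1}\le d_0+40\kappa(d_i)$. It follows that $\log n=O(D(n))$.

Choose inductively disjoint compact sets $K_1,K_2,\ldots\subseteq q^{-1}(S)\setminus\mathbb Q$ of positive measure and integers $0=e_0<e_1<\cdots$, with two requirements. No dyadic interval of depth $e_j$ meets two of $K_1,\dots,K_j$, and the sets $R_j=(0,1)\setminus(K_1\cup\dots\cup K_j)$ satisfy $\leb(R_{j+1})\le2^{-je_j}$. Split $R_{j-1}$ into $K_j$ and $R_j$. For dyadic $v$, split $K_j\cap v$ at the midpoint of $v$. The nodes followed by a point $y\in Y_{K_j}$ are eventually compact and shrink to some $\beta\in K_j$; set $u(y)=q(\beta)$. Points that lie in no $Y_{K_j}$ get a fixed value from $S$.

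Given $n$ and $t$, let $j$ be maximal with $je_j\le\ell$, so that $\leb(R_{j+2})\le1/n$. The sets
\[
E^-=(0,\theta^-)\setminus R_{j+2},\qquad E^+=(0,\theta^+)\cup R_{j+2}
\]
are, up to null sets, finite unions of nodes. Their measures are within $2/n$ of $F(t)$, and $Y_{E^-}\subseteq\{u\le t\}\subseteq Y_{E^+}$. The cost of $E^\pm$ comes from the splittings of $R_0,\dots,R_{j+1}$ and of the nodes $K_i\cap v$ with $i\le j+2$ and $\theta^\pm$ interior to $v$. There are at most $j+2$ such nodes for each depth less than $e_j$, at most three for each other depth less than $\ell$, and no others. The cost is thus $O(\ell+1)$, and \eqref{eq:cost} finishes this case.

\smallskip
\emph{Case 2: infinitely many $d$ are slow.}
Let $v$ be a dyadic interval of depth less than $c$. Compare, for its two halves, the heights of their families of active subintervals of depth at most $c$. The half with the larger height (the left one in a tie) is \emph{$c$-heavy}, and the other is \emph{$c$-light}. Passing to an active $c$-light half lowers the height. Since $\rk_\nu\le D$,
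\begin{equation}\label{eq:light}
\text{a chain of active intervals of depth at most $c$ has at most $\kappa(c)$ members that are $c$-light.}
\end{equation}
Call an interval of depth $d\ge1$ \emph{light} if it is $c$-light for the largest $c$ with $\lfloor\log_2\kappa(c)\rfloor=\lfloor\log_2\kappa(d)\rfloor$, and \emph{heavy} otherwise. Summing \eqref{eq:light} over these values of $c$ shows that an active interval of depth $d$ lies in at most $4\kappa(d)$ light intervals.

Choose slow numbers $b_k$ such that $\kappa(b_{k+1})\ge2\kappa(b_k)$ and $a_k<b_k$, where $a_1=0$ and $a_{k+1}=b_k+20\kappa(b_k)$. Starting from $(0,1)$, we cut dyadic intervals $v$ into smaller dyadic intervals by two procedures.
\begin{enumerate}[(A)]
\item If the depth of $v$ is in $[a_k,b_k)$, follow heavy halves from $v$ down to an interval $v^*$ of depth $b_k$. Use two splittings to separate $v^*$ and the parts of $v$ on its left and on its right. Each of these parts is a union of light intervals of distinct lengths, namely the halves not followed. Split them off one at a time, longest first.
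\item If $v$ has depth $b_k$, split it into the union $v^+$ of its active subintervals of depth $a_{k+1}$ and the rest $v^-$. Then split each of $v^\pm$ at dyadic midpoints, one depth at a time, down to depth $a_{k+1}$.
\end{enumerate}

Let $\theta$ be the midpoint of an active interval $v_0$ of depth $d$. We claim that $(0,\theta)$ has cost $O(\kappa(d))$. Only procedures applied to intervals $v\supseteq v_0$ contribute. Procedure (B) contributes at most $1+40\kappa(b_k)$, and the sum of these numbers over $b_k\le d$ is $O(\kappa(d))$. In (A), let $w_1\supset w_2\supset\cdots$ be the successive remainders of one of the two parts. Each is at most half as long as the previous one. If $w_p$ is the last one with $\theta$ in its interior, the splitting of $w_i$, $i<p$, contributes at most $\leb(w_p)/\leb(w_{i+1})\le2^{i+1-p}$. Together with the splitting of $w_p$ and the two initial ones, (A) contributes at most $5$. It is applied only to light intervals and to intervals of depth $a_k$, and $O(\kappa(d))$ of those contain $v_0$. This proves the claim.

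Next we arrange that nearly all points reach an inactive interval. An active interval of depth $a_{k+1}$ inside $v$ is determined by the depths at which the path to it takes an $a_{k+1}$-light half. With $\kappa=\kappa(b_k)$, slowness and \eqref{eq:light} give
\[
\leb(v^+\mid v)\le2^{-20\kappa}\sum_{i\le2\kappa}\binom{20\kappa}{i}\le2^{-10\kappa}.
\]
Put $N=3^\kappa$ and define the sets $Y_{v^+}$ as follows. Cut $Y_v$ into groups of between $N$ and $3N$ consecutive points. Select groups by Lemma~\ref{lem:round}, a group $G$ having weight $|G|\leb(v^+\mid v)\le1$. Let $Y_{v^+}$ consist of one representative of each selected group. Then \eqref{eq:split} holds for any choice of representatives.

The selected groups, for all $v$ of depth $b_k$, are disjoint and have bounded diameter in $Y$. Cut $Y$ into cells, which are windows of length between $N/3$ and $N$. Also cut $Y$ into long windows, and put in one family the groups that begin in the same long window. If these windows are long enough, each cell meets groups from at most two families. Any $i$ groups meet at least $i$ cells, so by Hall's marriage theorem each family has representatives in distinct cells. With this choice $\bigcup_vY_{v^+}$ has at most four points in each window of length $N/3$.

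Since $N\to\infty$ with $k$, at most four points of an orbit are sent to a set $v^+$ for every $k$. Give them a fixed value from $S$. Every other point $y$ reaches an inactive interval, and we let $u(y)$ be the value of $q$ there. It is an atom of $\nu$, so it belongs to $S$. Apart from the exceptional points,
\[
Y_{(0,\theta^-)}\subseteq\{u\le t\}\subseteq Y_{(0,\theta^+)}.
\]
Each of $\theta^\pm$ is $0$, $1$, or the midpoint of a dyadic interval of depth less than $\ell$ that contains $F(t)$. The claim and \eqref{eq:cost} give $\disc_u(n)=O(D(n))$.
\end{proof}

\section{Rearrangement of tiles}\label{sec:rearr}

Throughout this section $\nu$ is supported in $(0,b]$, and $\Gamma$ is the closed subgroup of $\R$ generated by its support. We fix a gauge $D$ and a Borel function $u:Y\to\supp\nu$ with $\disc_u=O(D)$. A point $y$ is regarded as a tile of length $u(y)$. The first lemma sets aside thinly spread tiles with which lengths can be adjusted to any precision.

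\begin{lemma}\label{lem:supply}
There are $a\in(0,b]$, $c\in\N$, and Borel sets $Z_1\supseteq Z_2\supseteq\cdots$ with the following properties.
\begin{enumerate}[(i)]
\item A window of length $j$ contains at most $c$ points of $Z_j$.
\item For all $j$ and $\epsilon>0$ there are $j'>j$ and syndetic Borel sets $E_0,\dots,E_r\subseteq Z_j\setminus Z_{j'}$, repetitions allowed, such that $u\ge a$ on $E_0$ and the following holds. If $Q$ and $Q'$ are systems of distinct representatives for $E_1,\dots,E_r$ and $\gamma\in\Gamma\cap[-b,b]$, then $|u(A)-u(A')-\gamma|<\epsilon$ for some $A\subseteq Q$ and $A'\subseteq Q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a syndetic Borel set $E$ choose Borel sets $E=E^{(1)}\supseteq E^{(2)}\supseteq\cdots$ with $E^{(j)}$ syndetic and $j$-separated. Then $E^{(j)}\setminus E^{(j')}$ is syndetic for all large $j'$.

If the support is finite, let $a$ be its minimum, $c$ its size, and $Z_j=\bigcup_s(u^{-1}s)^{(j)}$. By compactness there is $M$ such that each element of $\Gamma\cap[-b,b]$ is within $\epsilon$ of an integer combination of the support with coefficients at most $M$ in absolute value. List each set $(u^{-1}s)^{(j)}\setminus(u^{-1}s)^{(j')}$ $M$ times, and let $E_0$ be any of them.

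Otherwise the support accumulates at some $s\in[0,b]$. Choose inductively $\eta_0>\eta_1>\cdots$ tending to $0$, and compact intervals $V_i\subseteq U_i=\{t>0:0<|t-s|<\eta_i\}$, such that
\[
V_i\cap U_{i+1}=\varnothing,\qquad\nu(V_i)>(2i+1)\,\nu(U_{i+1}).
\]
Since $\disc_u(n)=o(n)$, the points of $u^{-1}V_i$ that are more than $i$ steps away from $u^{-1}U_{i+1}$ form a syndetic set. For $i\ge1$ let $G_i$ be a syndetic $i$-separated Borel subset of it. The union $\bigcup_{i\ge j}G_i$ is $j$-separated. Put
\[
Z_j=(u^{-1}V_0)^{(j)}\cup\bigcup_{i\ge j}G_i,\qquad a=\min V_0,\qquad c=2.
\]
Given $j$ and $\epsilon$, take $i\ge j$ with $2\eta_i<\epsilon$ and a large $j'>i+1$. Let $E_0=(u^{-1}V_0)^{(j)}\setminus(u^{-1}V_0)^{(j')}$. List each of $G_i$ and $G_{i+1}$ $\lceil b/\delta\rceil$ times, where $\delta>0$ is the distance between $V_i$ and $V_{i+1}$. Adding a tile of the longer kind to $A$ and one of the shorter kind to $A'$ increases $u(A)-u(A')$ by an amount in $[\delta,\epsilon)$. Repeating this step approximates any $\gamma\in[0,b]$, and negative $\gamma$ is symmetric.
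\end{proof}

\begin{theorem}\label{thm:rearr}
Let $f:Y\to\Gamma$ be Borel with $|u(W)-f(W)|=O(D(|W|))$ for all windows $W$. There are a Borel partition of $Y$ into windows $J$ of bounded length, and Borel assignments of pairwise disjoint finite sets $P(J)\subseteq Y$ and of reals $h(J)$, such that
\begin{enumerate}[(i)]
\item $u(P(J))=f(J)+h(J')-h(J)$ whenever $J'$ is the piece following $J$;
\item if a window $W$ is a union of pieces and $P(W)=\bigcup_{J\subseteq W}P(J)$, then $|P(W)\mathbin{\triangle}W|=O(D(|W|))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Multiplying $D$ by a constant, we assume that $|u(W)-f(W)|\le D(|W|)$. Let $\epsilon_k=4^{-k}a$ and $L_0=j_0'=1$. For $k\ge1$ apply Lemma~\ref{lem:supply} to $j_k=\max\{j'_{k-1},3L_{k-1}\}$ and $\epsilon_k$, obtaining $j_k'$ and sets $E^k_0,\dots,E^k_{r_k}$. Put
\[
\rho_k=D(3L_k)+(c+1)b,\qquad n_k=\lceil(\rho_k+b)/a\rceil,\qquad d_k=\lfloor L_k/(60n_k)\rfloor,
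\]
where $L_k$ is a power of $3$ so large that $D(L_k)\ge2D(L_{k-1})$, $n_k\ge r_k$, $d_k\ge3L_{k-1}$, and each window of length $d_k$ meets every $E^k_i$. Note that $n_k=O(D(L_k))$. Take blocks from Lemma~\ref{lem:blocks}. The required partition will consist of the $1$-blocks.

\smallskip
\emph{Halves and kits.}
Cut each $k$-block, $k\ge1$, into two $(k-1)$-runs of length at least $L_k/3$, called \emph{$k$-halves}. Two points of a common $k$-block lie in the same half at all higher levels. So the property of lying in a left $k$-half for infinitely many $k$ depends only on the orbit. On orbits that have it, call left halves \emph{rigid} and right halves \emph{loose}. On other orbits do the opposite. Every half is then contained in a rigid half.

In each $k$-half mark $20n_k$ consecutive windows of length $d_k$, called \emph{slots}. A \emph{$k$-kit} consists of $n_k$ tiles from $E^k_0$, called \emph{coarse}, and one tile from each of $E^k_1,\dots,E^k_{r_k}$. It has at most $2n_k$ tiles. In every $k$-block $J$ choose a kit $Q_0(J)$ in the rigid half and kits $Q_1(J),\dots,Q_5(J)$ in the loose half, taking all their tiles from different slots. Kits of different levels are disjoint. Kits of levels above $k$ lie in $Z_{j_{k+1}}$, so together they have at most $c$ points in a $k$-block.

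For $k$-kits $Q$, $Q'$ and $\gamma\in\Gamma$ with $|\gamma|\le\rho_k$ there are $A\subseteq Q$ and $A'\subseteq Q'$ such that
\begin{equation}\label{eq:exchange}
|u(A)-u(A')-\gamma|<\epsilon_k.
\end{equation}
Indeed, coarse tiles reduce $\gamma$ to an element of $\Gamma\cap[-b,b]$, and then Lemma~\ref{lem:supply} applies.

We shall allot to each $k$-half $H$ a set of tiles $P(H)$ with two properties.
\begin{enumerate}[(a)]
\item $P(H)$ consists of the points of $H$ that lie in no kit of level $\ge k$, and of at most $20n_k$ \emph{extra} tiles from kits of level $\ge k$.
\item $|u(P(H))-f(H)|<3\epsilon_k$.
\end{enumerate}

\smallskip
\emph{Rigid halves.}
Let $H$ be the rigid half of a $k$-block $J$, and let $H^*$ be $H$ without the kits of level above $k$. Apply \eqref{eq:exchange} to $Q_0(J)$, $Q_1(J)$, and $\gamma=u(H^*)-f(H)$, and set $P(H)=(H^*\setminus A)\cup A'$. This satisfies (a) and (b), and it does not depend on any other allotment.

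\smallskip
\emph{Passing one level down.}
Let $k\ge1$, and let $H$ be a $(k+1)$-half for which $P(H)$ is defined. We divide $P(H)$ among the $k$-blocks $J_1,\dots,J_p$ of $H$ in three steps.

First give each $J_i$ its own points that lie in no kit of level above $k$. Give the $l$th extra tile of $H$ to the block in which the $l$th slot of $H$ begins. As $d_{k+1}\ge3L_k$, no block gets two extra tiles. For a $k$-run $R\subseteq H$ let $B(R)$ be the set of tiles now held by its blocks. At most $|R|/d_{k+1}+2$ slots meet $R$, and $1/d_{k+1}=O(D(L_{k+1})/L_{k+1})=O(D(|R|)/|R|)$. Hence
\begin{equation}\label{eq:first}
|B(R)\mathbin{\triangle}R|\le c+2\bigl(|R|/d_{k+1}+2\bigr)=O(D(|R|)).
\end{equation}
Consider the surpluses $\sigma_i=\sum_{l\le i}\bigl(u(B(J_l))-f(J_l)\bigr)$. They satisfy
\[
\sigma_0=0,\qquad|\sigma_p|<3\epsilon_{k+1}<\epsilon_k<a,\qquad|\sigma_i-\sigma_{i-1}|\le\rho_k,
\]
and by \eqref{eq:first} they oscillate by $O(D(|R|))$ over a run $R$.

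In the second step we carry a stack of coarse tiles from left to right, starting with an empty one. We keep its total length on leaving $J_i$ in $(\sigma_i^+-b,\sigma_i^+]$, where $\sigma^\pm=\max\{\pm\sigma,0\}$. If it is longer than $\sigma_i^+$ on arrival, we take tiles from the top and leave them in $J_i$ until this is no longer so. Their total length is less than $\rho_k+b$, so there are at most $n_k$ of them. Otherwise we put coarse tiles of $Q_2(J_i)$ on top, stopping just before the length would exceed $\sigma_i^+$. There are enough of these, since $n_ka\ge\rho_k+b$. The stack ends empty because $\sigma_p^+<a$.

In the same way we carry a second stack from right to left, fed by the kits $Q_3(J_i)$, whose length between $J_{i+1}$ and $J_i$ is in $(\sigma_i^--b,\sigma_i^-]$. The first stack is subtracted from the surplus and the second is added to it. All surpluses now lie in $\Gamma\cap(-b,b)$.

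In the third step, for $0<i<p$, we use \eqref{eq:exchange} to exchange a part of $Q_4(J_i)$ for a part of $Q_5(J_{i+1})$. This makes the $i$th surplus smaller than $\epsilon_k$ in absolute value and does not affect the others. Let $P(J_i)$ be the set of tiles that $J_i$ holds at the end. Then
\begin{equation}\label{eq:partial}
\Bigl|\sum_{l\le i}\bigl(u(P(J_l))-f(J_l)\bigr)\Bigr|<\epsilon_k\qquad\text{for }0\le i\le p.
\end{equation}

The kits $Q_0(J_i)$ and $Q_1(J_i)$ were not touched, so $P(J_i)$ contains the allotment of the rigid half of $J_i$. Allot the rest to the loose half. Property (b) follows from \eqref{eq:exchange} and \eqref{eq:partial}. The extra tiles come from the six kits of $J_i$, two kits of its neighbors, two stacks, and at most one extra tile of $H$. Their number is at most $18n_k+1$, so (a) holds.

Each loose half is reached in finitely many such passages from the smallest rigid half containing it. Thus $P$ is defined, in a Borel way, on all halves and all blocks of positive level. The allotment of each of them is the disjoint union of the allotments of its $1$-blocks.

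\smallskip
\emph{Proof of (i).}
Put $e(W)=u(P(W))-f(W)$. For a $1$-block $J$ let $W_k$ be the part of its $k$-block that precedes $J$. The set $W_{k+1}\setminus W_k$ is an initial segment of the $k$-blocks of a $(k+1)$-half, possibly preceded by a whole half. By (b) and \eqref{eq:partial}, $|e(W_{k+1})-e(W_k)|<2\epsilon_k$. So $h(J)=\lim_ke(W_k)$ exists. Consecutive $1$-blocks $J$, $J'$ eventually lie in a common block, whence $h(J')-h(J)=e(J)$.

\smallskip
\emph{Proof of (ii).}
Let $R$ be a $k$-run inside a $(k+1)$-half, $k\ge1$. A tile that a stack brings into $R$ and leaves there, or takes from $R$ and carries out, lies above the lowest level reached by the stack while crossing $R$. The length of the stack varies by $O(D(|R|))$ during the crossing, and its tiles have length at least $a$. So there are $O(D(|R|))$ such tiles. The third step moves at most $8n_k=O(D(L_k))=O(D(|R|))$ tiles across the ends of $R$. With \eqref{eq:first} this gives $|P(R)\mathbin{\triangle}R|=O(D(|R|))$. The same bound follows for every $k$-run, as it meets at most two $(k+1)$-halves.

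Finally decompose a union $W$ of consecutive $1$-blocks as in \eqref{eq:runs}; no $0$-runs occur. Since $D(L_k)$ at least doubles at each level,
\[
|P(W)\mathbin{\triangle}W|=O\Bigl(D(|W|)+\sum_{k:\,L_{k+1}\le|W|}D(3L_{k+1})\Bigr)=O(D(|W|)).\qedhere
\]
\end{proof}

\section{Cross sections made to order}

Suppose that each point $y$ of a cross section $\cY$ carries, in a Borel way, a finite list of tiles with lengths in $S$ and total length $g(y)$. Suppose also that the sums of $g$ diverge along all half-orbits and that
\begin{equation}\label{eq:lay}
g=\gap_\cY+h\circ\phi_\cY-h
\end{equation}
for a Borel function $h$. Laid end to end from $y+h(y)$, the tiles of $y$ finish where those of $\phi_\cY(y)$ begin. Their endpoints form an $S$-regular cross section whose sequence of gaps is the concatenation of the lists. It is Borel by the Luzin--Novikov theorem.

\begin{theorem}\label{thm:main}
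Let $\mff$ be a free Borel flow, let $\nu$ be a probability measure on $\R^{>0}$ with finite mean $m$, and let $S\subseteq\supp\nu$ be a Borel set with $\nu(S)=1$. If $S$ generates $\lambda\Z$, assume that $\mff$ has a $\{\lambda\}$-regular cross section.
\begin{enumerate}[(I)]
\item If $S$ is bounded, then for every unbounded non-decreasing $\omega:\N\to[1,\infty)$ there is an $S$-regular cross section $\cC$ with $\disc_\cC(n)=O(\rk_\nu(n)+\omega(n))$.
\item Every cross section satisfies $\disc_\cC(n)\ge c_0\,\rk_\nu(n)-1$, where $c_0>0$ is an absolute constant.
\item If $S$ is unbounded, an $S$-regular cross section with law $\nu$ exists if and only if $\mff$ is $\nu$-sparse. Moreover, $\mff$ is $\nu$-sparse on an invariant Borel set that is conull for all invariant probability measures.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $S$ is dense in $\supp\nu$, so both generate the same closed subgroup $\Gamma$.

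(I) Deleting the last level of a family $(v_\sigma)$ shows that $\rk_\nu(2n)\le\rk_\nu(n)+1$. Hence
\[
D(n)=\rk_\nu(n)+\min_{1\le k\le n}\bigl(\omega(k)+\log_2(n/k)\bigr)
\]
is a gauge between $\rk_\nu$ and $\rk_\nu+\omega$. If $\Gamma=\lambda\Z$, start with a $\{\lambda\}$-regular cross section. If $\Gamma=\R$, start with one whose gaps lie in $[m/2,m]$, which every free Borel flow has \cite[Corollary 2.3]{S1}. Lemma~\ref{lem:round} with $p=\gap/m$ selects a syndetic sub cross section $\cY$ whose gap function $f$ takes values in $\Gamma$ and satisfies $|f(W)-m|W||=O(D(|W|))$.

Theorem~\ref{thm:label} gives $u:\cY\to S$ with $\disc_u=O(D)$. If $S\subseteq(0,b]$, integration over $t\in[0,b]$ shows that $|u(W)-m|W||\le b\,\disc_u(|W|)$. So Theorem~\ref{thm:rearr} applies. Let the first point of each piece $J$ carry the tiles $P(J)$. These points form a cross section satisfying \eqref{eq:lay}, and we obtain an $S$-regular cross section $\cC$.

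By Theorem~\ref{thm:rearr}(ii) the sets $P(J)$ have bounded size. Hence any $n$ consecutive gaps of $\cC$ are, apart from $O(1)$ of them, the tiles of $P(W)$ for a window $W$. The same item gives $|W|=O(n)$ and shows that $P(W)$ differs from $W$ in $O(D(n))$ tiles. Therefore $\disc_\cC(n)=O(D(n))$.

\smallskip
(II) This is Theorem~\ref{thm:lower} applied to the gap function.

\smallskip
(III) Write $I_j=(2^j,2^{j+1}]$. Suppose that $\cC$ has law $\nu$, and let $\cA_j$ be the set of its points with gap in $I_j$. This set has density $\nu(I_j)/m$. The gap function has density $1$, and its restriction to gaps at most $2^i$ has density $m^{-1}\int_{(0,2^i]}t\,d\nu$, which tends to $1$. So the upper density of $\sum_{j\ge i}2^j1_{\cA_j}$ tends to $0$ as $i\to\infty$, and $\mff$ is $\nu$-sparse.

For the last assertion take $\cY$ and $u$ as in (I), whose construction did not use boundedness, and let $\cA_j=u^{-1}(I_j)$. These sets have density $\nu(I_j)/m$ on all orbits. An invariant probability measure on $X$ is locally the product of a finite $\phi_\cY$-invariant measure and Lebesgue measure \cite{Am}. By Birkhoff's theorem and monotone convergence, the invariant Borel set on which $\sum_j2^j1_{\cA_j}$ has density $\sum_j2^j\nu(I_j)/m$ is conull.

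Suppose now that a cross section $\cA$ and sets $\cA_j$ witness that $\mff$ is $\nu$-sparse. Adding points to $\cA$, we assume that $f=\gap_\cA$ is bounded, and we write $\phi=\phi_\cA$. The tails of $\sum_j2^j1_{\cA_j}$ have densities tending to zero. Consequently,
\begin{equation}\label{eq:add}
\text{if functions }0\le w_j=O(2^j1_{\cA_j})\text{ have densities, the density of }\textstyle\sum_jw_j\text{ is the sum of theirs.}
\end{equation}
Choose $K=2^{j_0}$ and $C\in\N$ such that $\nu(0,K]>0$ and $\nu(I_j)/m\le Ca_j$ for $j\ge j_0$. Let $\nu_0$ be $\nu$ conditioned on $(0,K]$, and let $\Gamma_0$ be the closed group generated by its support. If possible, we take $K$ so large that $\Gamma_0=\Gamma$.

\smallskip
\emph{Long tiles.}
Say that lists of tiles on $\cA$ \emph{realize} a measure $\mu$ if the number of tiles of length at most $t$ has density $\mu(0,t]$ for each $t\le\infty$, and the total length has density $\int t\,d\mu$. Let $\mu_1$ be the restriction of $\nu/m$ to $(K,\infty)$. Any $\mu\le\mu_1$ can be realized with lengths in $S$. Indeed, if $\mu(I_j)>0$, take $C$ consecutive copies of each point of $\cA_j$ and select the proportion $\mu(I_j)/(Ca_j)$ of them by Lemma~\ref{lem:round}. Give the selected copies lengths in $S\cap I_j$ by Theorem~\ref{thm:label} for $\mu$ conditioned on $I_j$. Then sum over $j$ using \eqref{eq:add}.

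We claim that $\mu_1$ can be realized so that the total length $g$ satisfies
\begin{equation}\label{eq:mod}
f-g\equiv\psi\circ\phi-\psi\pmod{\Gamma_0}\qquad\text{for a Borel function }\psi.
\end{equation}
If $\Gamma_0=\R$ this is vacuous. If $\Gamma_0=\Gamma=\lambda\Z$, then $g\equiv0$, and we let $\psi(y)$ be the time since the last visit to the given $\{\lambda\}$-regular cross section.

In the remaining case $\Gamma_0=\lambda\Z$ for some $\lambda$, and the groups generated by bounded parts of the support are discrete and do not stabilize. So $S$ consists of atoms, and their orders in the circle $\R/\lambda\Z$ are finite but unbounded. Choose distinct atoms $s_k>K$, $k\ge1$, of orders $o_k\ge2^k$. The densities $a_j$ tend to zero and infinitely many are positive. We can therefore choose $j_1<j_2<\cdots$ with
\[
0<o_ka_{j_k}\le\nu\{s_k\}/m,\qquad2o_ks_k\le2^{j_k}.
\]
Realize $\mu=\mu_1-\sum_ko_ka_{j_k}\delta_{s_k}$, and let $g_0$ be the total length.

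We now work in $\R/\lambda\Z$. Collect at each point of $\cA_{j_1}$ the sum of $f-g_0$ up to the next such point. This gives a function $c_1$ supported on $\cA_{j_1}$ and cohomologous to $f-g_0$. Given $c_k$ supported on $\cA_{j_k}$, cut $\cA$ into windows ending at the points of $\cA_{j_{k+1}}$. In each window round the partial sums of $c_k$ to the nearest multiples of $s_k$. Let $c_k'$ be the increments of the rounded sums, and let $c_{k+1}$ be the final rounding error, placed at the last point of the window. Then $c_k'$ is supported on $\cA_{j_k}$ and
\[
c_k=c_k'+c_{k+1}+\psi_k\circ\phi-\psi_k,
\]
where $\psi_k(y)$ is the rounding error of the partial sum that precedes $y$ in its window. Both $\psi_k$ and $c_{k+1}$ are within $2^{-k}\lambda$ of zero. Summing over $k$ shows that $f-g_0$ is cohomologous to $\sum_kc_k'$.

For $y\in\cA_{j_k}$ write $c_k'(y)=n(y)s_k$ with $0\le n(y)<o_k$, and add $n(y)$ tiles of length $s_k$ to the list of $y$. Add $o_k$ more at the points of $\cA_{j_k}$ selected by Lemma~\ref{lem:round} with $p=1-n/o_k$, which changes nothing modulo $\lambda$. The added tiles of length $s_k$ have density $o_ka_{j_k}$, and their total length at a point is at most $2^{j_k}$. By \eqref{eq:add} the lists now realize $\mu_1$, and \eqref{eq:mod} holds.

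\smallskip
\emph{Short tiles.}
The function $f-g$ has density $\alpha=m^{-1}\int_{(0,K]}t\,d\nu>0$. Therefore
\[
h(y)=\inf_{n\ge0}\ \sum_{i=0}^{n-1}(f-g)(\phi^iy)
\]
is finite, and $h(x+r)=o(|r|)$ as $x+r\in\cA$ goes to either end of an orbit. The function $f'=f-g+h\circ\phi-h$ is non-negative and has density $\alpha$. The flow under $f'$ over $\phi$, on the space $\{(y,r):0\le r<f'(y)\}$, is thus a free Borel flow; empty fibers are skipped. If $\Gamma_0=\lambda\Z$, then by \eqref{eq:mod} the points with $\psi(y)+h(y)+r\in\lambda\Z$ form a $\{\lambda\}$-regular cross section of it.

By (I) this flow has a cross section with law $\nu_0$ and gaps in $S\cap\supp\nu_0$. Add to the list of $y$ the gaps that begin in the fiber over $y$. Their total length is $f'+h'\circ\phi-h'$, where $h'(y)\in[0,K]$ is the time from the base of the fiber to the cross section. So the combined lists satisfy \eqref{eq:lay} with the function $h+h'$.

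The short tiles realize $\alpha\nu_0/\int t\,d\nu_0$, which is the restriction of $\nu/m$ to $(0,K]$. The combined lists therefore realize $\nu/m$. In particular, a single list at distance $r$ has size and total length $o(r)$, so frequencies and averages converge along the concatenated sequence. The resulting cross section has law $\nu$.
\end{proof}

\begin{remark}
In ergodic theory the distinction between bounded and unbounded laws disappears. If $\nu$ has finite mean and is not carried by a discrete subgroup, then every free probability measure preserving flow is isomorphic, modulo null sets, to a flow under a function whose distribution is exactly $\nu$.
\end{remark}

\begin{remark}\label{rem:bounded}
The term $\omega$ in (I) is needed when $\rk_\nu$ is bounded, by the classical argument of Gottschalk and Hedlund. Suppose that $S$ and $\disc_\cC$ are bounded, and let $N(x,r)$ be the number of points of $\cC$ between $x$ and $x+r$, counted with the sign of $r$ and including the left endpoint only. Then $\psi(x)=\sup_r(N(x,r)-r/m)$ is finite and Borel, and $\psi(x+r)\equiv\psi(x)+r/m\pmod 1$. So $e^{2\pi i\psi}$ is an eigenfunction with a non-zero eigenvalue, which a flow with a weakly mixing invariant measure does not have.
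\end{remark}

We end with an example separating (III) from the criterion of \cite{S2}. Let $Y\subseteq\{0,1\}^\Z$ be the comeager set of points whose forward and backward orbits under the shift $\sigma$ are dense, and let $\mff$ be the flow under the constant function $1$ over $Y$. The cross section $\{y:y_0=1\}$ shows that $\mff$ is sparse. By \cite[Theorem 2.2]{S2} it has an $S$-regular cross section whenever $S$ is bounded away from zero and generates a dense subgroup.

\begin{proposition}
The flow $\mff$ is not $\nu$-sparse for any $\nu$ of unbounded support.
\end{proposition}

\begin{proof}
Suppose that sets $\cA_j$ witness the contrary, and let $w(y)$ be the sum of $\sum_j2^j1_{\cA_j}$ over the fiber of $y$. The Borel sets
\[
Y_N=\Bigl\{y\in Y:\sum_{i=0}^{n-1}w(\sigma^iy)\le Nn\text{ for all }n\Bigr\}
\]
cover $Y$. So some $Y_N$ is comeager in a cylinder $U$, given by a word of length $p\ge1$. Since $\nu$ has unbounded support, there is $j$ with $2^j>Np$ and $a_j>0$. For $y\in Y_N$ the set $\cA_j$ misses $[y,y+p)$.

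For a generic $y$, every point of the orbit that lies in $U$ also lies in $Y_N$. Moreover, for infinitely many $n$ all the points $\sigma^{n+ip}y$, $0\le i<n$, lie in $U$. For such $n$ the set $\cA_j$ misses $[y+n,y+n+np)$, which is impossible for a set of density $a_j>0$.
\end{proof}

\begin{thebibliography}{Sch72b}

\bibitem[Alp81]{Al} S.~Alpern, \textit{Return times and conjugates of an antiperiodic transformation}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 135--143.

\bibitem[Amb41]{Am} W.~Ambrose, \textit{Representation of ergodic flows}, Ann. of Math. (2) \textbf{42} (1941), 723--739.

\bibitem[Bj\"o26]{Bj} M.~Bj\"orklund, \textit{Hyperuniform Delone realizations and rigidity}, arXiv:2608.16547.

\bibitem[KST99]{KST} A.~S.~Kechris, S.~Solecki, and S.~Todorcevic, \textit{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[Kre76]{Kr} U.~Krengel, \textit{On Rudolph's representation of aperiodic flows}, Ann. Inst. H. Poincar\'e Sect. B \textbf{12} (1976), 319--338.

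\bibitem[Rud76]{Ru} D.~Rudolph, \textit{A two-valued step coding for ergodic flows}, Math. Z. \textbf{150} (1976), 201--220.

\bibitem[Sch72a]{Sch6} W.~M.~Schmidt, \textit{Irregularities of distribution. VI}, Compositio Math. \textbf{24} (1972), 63--74.

\bibitem[Sch72b]{Sch7} W.~M.~Schmidt, \textit{Irregularities of distribution. VII}, Acta Arith. \textbf{21} (1972), 45--50.

\bibitem[Slu15]{S1} K.~Slutsky, \textit{Regular cross sections of Borel flows}, arXiv:1507.02252; J. Eur. Math. Soc. \textbf{21} (2019).

\bibitem[Slu16]{S2} K.~Slutsky, \textit{Cross sections of Borel flows with restrictions on the distance set}, arXiv:1604.02215.

\end{thebibliography}

\end{document}
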